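\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\sr{{\mathcal S}}
\def\ve{\varepsilon}
\def\va{\varphi}
\def\one{{\mathbf 1}}
\newcommand{\step}[2]{\medskip\noindent{\it Step #1.} #2\\}

\title{Characterization of Sobolev and Triebel--Lizorkin spaces\\ via arbitrary mollifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask for which finite measures $\mu$ the size of $f-f\ast\mu_\ve$ gives an equivalent norm on one given Sobolev space. We solve this problem for $1<p\le2$, for all radial $\mu$ and for all $\mu$ on the line, with no assumption of sign, decay or smoothness: it is necessary and sufficient to test a single function. The same criterion identifies the radial kernels for which the Littlewood--Paley theorem holds in $L^p$, $1<p\le 2$. We also prove that the lower estimate holds in the Triebel--Lizorkin spaces with $1<p<\infty$ for every finite measure satisfying a Tauberian condition, and we answer a question of Lamy and Mironescu.
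\end{abstract}

\tableofcontents

\section{Introduction}

Let $\rho$ be a Schwartz function on $\R^n$ with integral $1$, and set $\rho_\ve=\ve^{-n}\rho(\cdot/\ve)$. For non integer $s>0$ and $1\le p<\infty$, it is classical that
\begin{equation}\label{i1}
\|f\|_{W^{s,p}}^p\sim\|f\|_{L^p}^p+\int_0^1\|f-f\ast\rho_\ve\|_{L^p}^p\,\frac{d\ve}{\ve^{sp+1}}.
\end{equation}
Lamy and Mironescu \cite{LM} asked how little one needs to assume on $\rho$. They proved that the inequality $\lesssim$, and its analogue in the Besov spaces $B^s_{p,q}$, hold for every $\rho\in L^1$ with integral $1$. They also proved that the two sided estimate holds in \emph{all} the spaces $B^s_{p,q}$ with a given $s$ if and only if
\begin{equation}\label{i2}
\int_0^1\|\eta-\eta\ast\rho_\ve\|_{L^1}\,\frac{d\ve}{\ve^{s+1}}<\infty\quad\text{for some }\eta\in\sr\text{ with }\int\eta\ne0 .
\end{equation}

This leaves three problems. The first is to find the kernels for which \eqref{i1} holds for one given $p>1$. The second, raised in \cite[Remark 1.2]{LM}, is to find the finite measures for which the one sided estimate holds. The third concerns the Sobolev spaces of integer order, which are not Besov spaces when $p\neq2$.

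We treat these problems together in the Triebel--Lizorkin spaces $F^s_{p,q}$. Recall that $F^s_{p,p}=W^{s,p}$ for non integer $s$, and that $F^k_{p,2}=W^{k,p}$ for integer $k$ and $1<p<\infty$. If $\sigma$ is a finite measure, let $\sigma_t$ be its image under $y\mapsto ty$, and set
\begin{equation}\label{i3}
G_\sigma f(x)=\left(\int_0^\infty|f\ast\sigma_t(x)|^q\,\frac{dt}{t^{sq+1}}\right)^{1/q},
\end{equation}
with an essential supremum when $q=\infty$. We write $G^1_\sigma f$ when the integral is restricted to $(0,1)$. A \emph{mollifier} is any finite real measure $\mu$ of total mass $1$. We say that $\mu$ \emph{characterizes} $F^s_{p,q}$ if
\begin{equation}\label{i4}
\|f\|_{F^s_{p,q}}\sim\|f\|_{L^p}+\|G^1_{\delta_0-\mu}f\|_{L^p},\quad\forall\,f\in L^p,
\end{equation}
where both sides may be infinite. For $q=p$, this is \eqref{i1}.

We start with the one sided estimate.

\begin{theorem}\label{tA}
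Let $\mu$ be a mollifier. The following are equivalent.
\begin{enumerate}
\item There is no unit vector $\theta$ such that the image of $\mu$ under $y\mapsto y\cdot\theta$ is $\delta_0$.
\item For every $s>0$, $1\le p\le\infty$ and $1\le q<\infty$ we have
\begin{equation}\label{i5}
\|f\|_{B^s_{p,q}}^q\lesssim\|f\|_{L^p}^q+\int_0^1\|f-f\ast\mu_\ve\|_{L^p}^q\,\frac{d\ve}{\ve^{sq+1}}.
\end{equation}
\end{enumerate}
If these properties hold, then for every $s>0$, $1<p<\infty$ and $1\le q\le\infty$ we also have
\begin{equation}\label{i6}
\|f\|_{F^s_{p,q}}\lesssim\|f\|_{L^p}+\|G^1_{\delta_0-\mu}f\|_{L^p}.
\end{equation}
\end{theorem}

Property 1 holds for every $\mu\in L^1$. For a probability measure, it says that $\mu$ is not carried by a hyperplane through the origin.

The equivalence answers the question in \cite[Remark 1.2]{LM}. It is close to the Tauberian theorems of Shapiro \cite{Sh} and of Boman and Shapiro \cite{BS}, and the main new point is \eqref{i6}. Estimates of this type are known for Schwartz kernels \cite{BPT}, for kernels with some polynomial decay \cite{BC}, and under hypotheses which also give the upper estimate \cite{Sa2}. The obstacle in the general case is that Wiener's lemma produces kernels which are merely integrable, and the dyadic dilates of such a kernel need not act boundedly on $L^p(\ell^q)$. We average over $\ve$ first. This turns translations into averages along lines, to which the method of rotations \cite{CZ} applies.

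Our main result gives the kernels adapted to a single space.

\begin{theorem}\label{tB}
Let $\mu\ne\delta_0$ be a mollifier, radial if $n\ge2$. Let $s>0$, and let $1<p\le q\le2$ or $p=q=1$. The following are equivalent.
\begin{enumerate}
\item $G_{\delta_0-\mu}\eta\in L^p$ for some real $\eta\in L^1$, $\eta\ne0$.
\item $\mu$ characterizes $F^s_{p,q}$.
\end{enumerate}
\end{theorem}

The theorem covers $W^{s,p}$ for every $s>0$, integer or not, and every $1<p\le2$. When $q=p$ it gives a dichotomy: \emph{either \eqref{i1} holds, or its right-hand side is infinite for every nonzero real integrable function}. The proof also applies to $s=0$, and gives the following form of the Littlewood--Paley theorem.

\begin{corollary}\label{cC}
Let $\psi\in L^1$, and set $g_\psi f=\left(\int_0^\infty|f\ast\psi_t|^2\,dt/t\right)^{1/2}$.
\begin{enumerate}
\item If $\widehat\psi$ does not vanish identically on any ray from the origin, then $\|f\|_{L^p}\lesssim\|g_\psi f\|_{L^p}$ for every $1<p<\infty$ and $f\in L^p$.
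\item Let $\psi\neq0$ be real, and radial if $n\ge2$. Let $1<p\le2$. Then $\|g_\psi f\|_{L^p}\sim\|f\|_{L^p}$ on $L^p$ if and only if $g_\psi\eta\in L^p$ for some real $\eta\in L^1$, $\eta\ne0$.
\end{enumerate}
\end{corollary}

Many sufficient conditions for the boundedness of $g_\psi$ are known; see \cite{BCP,Sa1,Du}. Particular kernels have also been studied in detail, such as the Bochner--Riesz kernels \cite{Su} and the averages over balls \cite{AMV} or spheres \cite{HL}. The closest necessary and sufficient condition we know of is due to Heo, Nazarov and Seeger \cite{HNS}. They prove that a single radial Fourier multiplier is bounded on $L^p$ as soon as it is bounded on the dilates of one test function, provided $1<p<2(n-1)/(n+1)$. For single multipliers, such a criterion is false when $p>2n/(n+1)$. The integration in $t$ in \eqref{i3} is what allows us to reach $p=2$ in every dimension, by an elementary argument.

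\begin{remark}
The criterion is easy to apply. Let $\mu$ be the normalized surface measure of the unit sphere, and let $0\le\eta\in C_c^\infty$, $\eta\ne0$. By Taylor's formula, $G_{\delta_0-\mu}\eta$ is locally in $L^p$ exactly when $s<2$. For large $|x|$ we have $G_{\delta_0-\mu}\eta(x)\sim|x|^{1-n-s-1/q}$. Hence, for $1<p\le q\le2$, spherical means characterize $F^s_{p,q}$ if and only if $\max\{0,\,n/p-n+1-1/q\}<s<2$.
\end{remark}

For $p\ge q$ we show, with no symmetry assumption, that condition \eqref{i2} gives more than the Besov spaces. For instance, when $s=k$ is an integer it gives $W^{k,p}$ for all $2\le p<\infty$.

\begin{proposition}\label{pD}
Let $s>0$, and let $\mu$ be a mollifier with property 1 of Theorem \ref{tA}. Then $\mu$ characterizes all the spaces $F^s_{p,q}$ with $1\le q\le p<\infty$ if and only if it satisfies \eqref{i2}.
\end{proposition}

Our last result shows that the hypothesis $p>1$ in \eqref{i6} cannot be removed, and neither can the hypotheses of symmetry and $q\le2$ in Theorem \ref{tB}.

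\begin{proposition}\label{pE}
Let $s>0$.
\begin{enumerate}
\item If $n\ge2$, $p=1$ and $1<q\le\infty$, then \eqref{i6} fails for some mollifier $\rho\in L^1$.
\item If $n\ge2$, $1<p<\infty$ and $1\le q<\infty$, then some mollifier $\rho\in L^1$ satisfies property 1 of Theorem \ref{tB}, with a radial $\eta\in\sr$, but does not characterize $F^s_{p,q}$.
\item If $n\ge1$, $1\le p<\infty$ and $2<q<\infty$, then the same happens for some radial mollifier $\rho\in L^1$.
\end{enumerate}
\end{proposition}

We do not obtain a characterization of the kernels adapted to a single space when $p>2$, or when $n\ge 2$ and the kernel is not radial.

Section \ref{s2} collects the tools. Theorem \ref{tA} is proved in Section \ref{s3}, and Theorem \ref{tB} and Corollary \ref{cC} in Section \ref{s4}. Section \ref{s5} contains the proofs of Propositions \ref{pD} and \ref{pE}.

\section{Preliminaries}\label{s2}

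\subsection{Littlewood--Paley decomposition and $F^s_{p,q}$}

We set $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and write $b(D)$ for the Fourier multiplier with symbol $b$. Fix a real radial $\zeta\in\sr$ such that $\widehat\zeta=1$ on $B(0,5/4)$ and $\widehat\zeta=0$ outside $B(0,3/2)$. Let $\va=\zeta-\zeta_2$. Then $\widehat\va$ is supported in $\{1/2\le|\xi|\le2\}$, and
\begin{equation}\label{p0}
\widehat\va(\xi)=1\ \text{ and }\ \widehat\va(2^j\xi)=0\ \text{ for }j\ne0,\qquad\text{if }3/4\le|\xi|\le5/4 .
\end{equation}
For $f\in L^p$ and $j\in\Z$, set $\Delta_jf=f\ast\va_{2^{-j}}$ and
\[
|f|_F=\big\|(2^{js}\Delta_jf)_{j\in\Z}\big\|_{L^p(\ell^q)},\qquad |f|_B=\big\|(2^{js}\Delta_jf)_{j\in\Z}\big\|_{\ell^q(L^p)}.
\]
For $s>0$, the quantities $\|f\|_{L^p}+|f|_F$ and $\|f\|_{L^p}+|f|_B$ are the norms of $F^s_{p,q}$ and $B^s_{p,q}$, up to equivalence \cite{Tr}. For $s=0$, $q=2$ and $1<p<\infty$, we have $|f|_F\sim\|f\|_{L^p}$.

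We will use Peetre's maximal inequality \cite{Pe,Tr}. If $\widehat\phi\in C_c^\infty(\R^n\setminus\{0\})$, $s\in\R$, $1\le p<\infty$ and $1\le q\le\infty$, then
\begin{equation}\label{p1}
\Big\|\Big(2^{js}\sup_{z}\frac{|f\ast\phi_{2^{-j}}(\cdot+z)|}{(1+2^j|z|)^{n+1}}\Big)_{j}\Big\|_{L^p(\ell^q)}\lesssim|f|_F .
\end{equation}
For $s>0$, it implies the classical estimate
\begin{equation}\label{p2}
\|G_{\delta_0-\zeta}f\|_{L^p}+\|G_\va f\|_{L^p}\lesssim|f|_F .
\end{equation}
Indeed, $(\delta_0-\zeta_t)\ast\Delta_jf$ vanishes if $2^jt\le1/2$, equals $\Delta_jf$ if $2^jt\ge4$, and is otherwise dominated by the maximal function in \eqref{p1}. Since $s>0$, we may sum over $j$. The bound for $G_\va$ follows from $\va=(\delta_0-\zeta_2)-(\delta_0-\zeta)$.

\subsection{Averages along lines}

For $y\in\R^n$, set $M_yu(x)=\sup_{r>0}(2r)^{-1}\int_{-r}^r|u(x-vy)|\,dv$. The Fefferman--Stein inequality \cite{FS}, applied on each line parallel to $y$, shows that $(u_j)\mapsto(M_yu_j)$ is bounded on $L^p(\ell^q)$ for $1<p<\infty$ and $1<q\le\infty$, uniformly in $y$.

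Here and in Section \ref{s3}, $X$ is one of the spaces
\[
L^p(\ell^q)\quad(1<p<\infty,\ 1\le q\le\infty),\qquad \ell^q(L^p)\quad(1\le p,q\le\infty).
\]
We write $\|b\|_{\mathcal M}$ for the norm on $X$ of the operator $(u_j)\mapsto(b(2^{-j}D)u_j)$. This norm is submultiplicative.

\begin{lemma}\label{lines}
Let $y^1,\dots,y^d\in\R^n$ and $w(v)=\prod_{i=1}^d(1+|v_i|)^{-2}$. Set
\[
P_ju(x)=\int_{\R^d}\Big|u\Big(x-2^{-j}\sum_iv_iy^i\Big)\Big|\,w(v)\,dv .
\]
Then $\|(P_ju_j)\|_X\le C\|(u_j)\|_X$, where $C$ depends only on $d$, $p$, $q$. Consequently, if $a\in\sr(\R^d)$ has inverse Fourier transform $\check a$, then
\begin{equation}\label{p3}
\big\|a(y^1\cdot\xi,\dots,y^d\cdot\xi)\big\|_{\mathcal M}\le C\,\|\check a/w\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
For $X=\ell^q(L^p)$, use Minkowski's inequality. For $X=L^p(\ell^q)$ with $q>1$, use the bound $P_ju\lesssim M_{y^1}\cdots M_{y^d}u$. For $q=1$ and $0\le h\in L^{p'}$, use
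\[
\int h\sum_jP_ju_j=\int\sum_j|u_j|\,P_jh\lesssim\int\Big(\sum_j|u_j|\Big)M_{y^1}\cdots M_{y^d}h .
\]
Finally, the $j$-th operator associated with the symbol in \eqref{p3} is $u\mapsto\int\check a(v)\,u(\cdot-2^{-j}\sum_i v_iy^i)\,dv$.
\end{proof}

\subsection{From one test function to the kernel}

Let $\sigma$ be a finite measure, $s\in\R$ and $1\le p,q<\infty$. Fix a radial $\phi$ such that $\widehat\phi\in C_c^\infty(\R^n\setminus\{0\})$ and $\widehat\phi=1$ on $\{1/2\le|\xi|\le4\}$. Set
\[
\kappa^k=2^{-ks}\,\sigma_{2^k}\ast\phi\quad(k\in\Z),\qquad V=\Big(\sum_k\int_{1/2}^2|\kappa^k_\tau|^q\,d\tau\Big)^{1/q}.
\]
Comparing Fourier transforms, we find
\begin{equation}\label{p4}
2^{is}\,\sigma_{2^{-i}\tau}\ast\Delta_jf=\kappa^{j-i}_{2^{-j}\tau}\ast(2^{js}\Delta_jf),\qquad\forall\,i,j\in\Z,\ \forall\,\tau\in[1,2].
\end{equation}
Let $Y=L^q(\Z\times[1,2])$, with variables $(i,\tau)$, and let $f^N=\sum_{|j|\le N}\Delta_jf$. By \eqref{p4},
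\begin{equation}\label{p5}
G_\sigma f^N(x)\sim\Big\|\sum_{|j|\le N}\kappa^{j-i}_{2^{-j}\tau}\ast(2^{js}\Delta_jf)(x)\Big\|_Y .
\end{equation}
We have $f^N=f\ast\zeta_{2^{-N}}-f\ast\zeta_{2^{N+1}}$. For $f\in L^p$, the first term tends to $f$ in $L^p$, and the second one tends to $0$ uniformly. Hence $f^N\ast\sigma_t(x)\to f\ast\sigma_t(x)$ locally in $L^1(dx\,dt)$. By Fatou's lemma,
\begin{equation}\label{p6}
\|G_\sigma f\|_{L^p}\le\sup_N\|G_\sigma f^N\|_{L^p}.
\end{equation}

\begin{lemma}\label{test}
Let $\eta\in L^1$ satisfy $G_\sigma\eta\in L^p$. Assume one of the following:
\begin{enumerate}
\item $\int\eta\ne0$;
\item $\eta$ is real and nonzero, and either $n=1$ or $\sigma$ is radial.
\end{enumerate}
Then $V\in L^p\cap L^\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal I=\{h\in L^1;\ G_\sigma h\in L^p\}$. Since $G_\sigma(h\ast g)\le|g|\ast G_\sigma h$, this is an ideal of $L^1$. It is invariant under dilations, and also under rotations if $\sigma$ is radial. Under either assumption, it follows that for every $\xi\ne0$ there is some $h\in\mathcal I$ with $\widehat h(\xi)\ne0$. (When $n=1$ and $\eta$ is real, we use the fact that $|\widehat\eta|$ is even.)

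Choose $\Psi$ such that $\widehat\Psi\in C_c^\infty(\R^n\setminus\{0\})$ and $\phi_\tau\ast\Psi=\phi_\tau$ for all $\tau\in[1/2,2]$. A suitable finite sum of functions $h\ast\overline{h(-\cdot)}$, with $h\in\mathcal I$, gives an element $h_0\in\mathcal I$ such that $\widehat{h_0}>0$ on the support of $\widehat\Psi$. By Wiener's lemma, $\Psi=h_0\ast g$ for some $g\in L^1$. Thus $\Psi\in\mathcal I$.

Now $\kappa^k_\tau=2^{-ks}\phi_\tau\ast(\sigma_{2^k\tau}\ast\Psi)$. By Minkowski's inequality, $V\lesssim W\ast G_\sigma\Psi$, where $W=\sup_{1/2\le\tau\le2}|\phi_\tau|$ belongs to $L^1\cap L^\infty$.
\end{proof}

\section{Proof of Theorem \ref{tA}}\label{s3}

We prove a more general statement, under the Tauberian condition
\begin{equation}\label{T}
\text{for every unit vector $\theta$, there is some $t>0$ such that }\widehat\sigma(t\theta)\ne0 .
\end{equation}

\begin{proposition}\label{low}
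Let $\sigma$ be a finite complex measure satisfying \eqref{T}, and let $s\in\R$. There are a compact interval $I\subset(0,\infty)$ and a constant $C$ such that, for every $f\in L^p$ and every $J\subset\Z$,
\begin{equation}\label{l1}
\big\|(2^{js}\Delta_jf)_{j\in J}\big\|_X\le C\,\Big\|\Big(2^{js}\int_I|f\ast\sigma_{2^{-j}t}|\,dt\Big)_{j\in J}\Big\|_X .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $J$ is finite. Fix a unit vector $\theta$, choose orthonormal coordinates in which $\theta=e_1$, and write $\xi=(\xi_1,\xi')$. Fix $\beta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/4,2]$. Fix also $\omega\in C_c^\infty(\R^{n-1})$ equal to $1$ on $B(0,1)$, supported in $B(0,2)$, and such that $0\le\omega\le1$. When $n=1$, the variable $\xi'$ is absent and the symbol $E$ below is zero.

\step{1}{Averaging along rays.}
By \eqref{T}, there is some $\chi\in C_c^\infty(0,\infty)$ such that $\int\widehat\sigma(te_1)\chi(t)\,dt=1$. Let $h=\widehat\chi\in\sr(\R)$. For $\xi_1>0$, set
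\begin{equation}\label{l2}
m(\xi)=\int_0^\infty\widehat\sigma(t\xi)\,\xi_1\chi(t\xi_1)\,dt=\int h\Big(\frac{y\cdot\xi}{\xi_1}\Big)\,d\sigma(y).
\end{equation}
In particular, $\int h(y_1)\,d\sigma(y)=m(e_1)=1$. For $0<\alpha\le1/2$, define
\[
E(\xi)=(1-m(\xi))\,\beta(\xi_1)^2\,\omega\Big(\frac{\xi'}{\alpha\xi_1}\Big)=\int E_y(\xi)\,d\sigma(y),
\]
where
\[
E_y(\xi)=\Big[h(y_1)-h\Big(\frac{y\cdot\xi}{\xi_1}\Big)\Big]\,\beta(\xi_1)^2\,\omega\Big(\frac{\xi'}{\alpha\xi_1}\Big).
\]

\step{2}{The error is small on a narrow cone.}
We claim that, with $C$ independent of $y$ and $\alpha$,
\begin{equation}\label{l3}
\|E_y\|_{\mathcal M}\le C\min\{1,\alpha|y|\}.
\end{equation}
The functions $a(u,v)=\beta(u)h(v/u)$ and $\Omega(u,z)=\beta(u)\omega(z/u)$ belong to $\sr(\R^2)$ and $\sr(\R^n)$ respectively. They depend neither on $y$ nor on $\alpha$, and
\[
E_y(\xi)=\big[h(y_1)\beta(\xi_1)-a(\xi_1,y\cdot\xi)\big]\,\Omega(\xi_1,\xi'/\alpha).
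\]
By \eqref{p3}, each of the two factors is bounded in $\mathcal M$. This gives $\|E_y\|_{\mathcal M}\le C$.

Assume next that $\alpha|y|\le1$. The function
\[
(u,z)\mapsto E_y(u,\alpha z)=\big[h(y_1)-h(y_1+\alpha\,y'\cdot z/u)\big]\,\beta(u)^2\,\omega(z/u)
\]
is supported in a fixed compact set. This function and each of its derivatives are $O(\alpha|y|)$. Another application of \eqref{p3} completes the proof of \eqref{l3}.

By Minkowski's inequality, $\|E\|_{\mathcal M}\le C\int\min\{1,\alpha|y|\}\,d|\sigma|(y)$. This tends to $0$ with $\alpha$, by dominated convergence. We fix $\alpha$ such that $\|E\|_{\mathcal M}\le1/2$.

\step{3}{Absorption of the error.}
Let $b\in C_c^\infty$ be supported in $\{1/4\le\xi_1\le2,\ |\xi'|\le\alpha\xi_1\}$. Then $b=mb+Eb$. By \eqref{l2}, we have $mb=\int_{I_\theta}\widehat\sigma(t\,\cdot)\,b^t\,dt$, where $I_\theta\subset(0,\infty)$ is a compact interval and the functions $b^t(\xi)=\xi_1\chi(t\xi_1)b(\xi)$ form a bounded subset of $\sr$. Hence $u_j=2^{js}b(2^{-j}D)f$ satisfies
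\[
|u_j|\le C\,P_j\Big(2^{js}\int_{I_\theta}|f\ast\sigma_{2^{-j}t}|\,dt\Big)+|E(2^{-j}D)u_j|,
\]
where $P_j$ is the operator of Lemma \ref{lines} associated with the coordinate vectors. The norm $\|(u_j)_{j\in J}\|_X$ is finite, since $J$ is finite. We may therefore absorb the last term, and we obtain \eqref{l1} with $b(2^{-j}D)f$ in place of $\Delta_jf$.

Finitely many of the open cones $\{|\xi'|<\alpha\xi_1\}$, associated with different vectors $\theta$, cover $\R^n\setminus\{0\}$. By a partition of unity, $\widehat\va$ is a finite sum of functions $b$ as above. This proves \eqref{l1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Let $\sigma=\delta_0-\mu$. The image of $\mu$ under $y\mapsto y\cdot\theta$ has Fourier transform $t\mapsto\widehat\mu(t\theta)$. Since $\mu$ is real, property 1 is equivalent to \eqref{T}.

Assume \eqref{T}. Choose $j_0$ such that $2^{-j_0}I\subset(0,1)$, and apply \eqref{l1} with $J=\{j\ge j_0\}$. The intervals $2^{-j}I$ have bounded overlap. By H\"older's inequality in $t$, the right-hand side of \eqref{l1} is bounded by a multiple of $\|G^1_\sigma f\|_{L^p}$ when $X=L^p(\ell^q)$. When $X=\ell^q(L^p)$, we first use Minkowski's inequality, and obtain the $1/q$-th power of the integral in \eqref{i5}. The remaining terms are controlled by $\sum_{j<j_0}2^{js}\|\Delta_jf\|_{L^p}\lesssim\|f\|_{L^p}$. This proves \eqref{i5} and \eqref{i6}.

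Conversely, assume that $\widehat\mu(t\theta)=1$ for all $t\in\R$, and let $f(x)=\cos(2^j\theta\cdot x)$. Then $f\ast\mu_\ve=f$ for all $\ve$, while $\|f\|_{L^\infty}=1$ and $\|f\|_{B^s_{\infty,q}}\gtrsim2^{js}$. Thus \eqref{i5} fails for $p=\infty$.
\end{proof}

\section{Proof of Theorem \ref{tB}}\label{s4}

In this section, every function or measure on $\R$ is counted as radial.

Let $\psi_0\ge0$ be a nonzero even function in $C_c^\infty(B(0,1/2))$, and let $\psi=\Delta^n\psi_0$, where $\Delta$ is the Laplacian. Then $\widehat\psi\ne0$ on $\{1/2\le|\xi|\le2\}$. Moreover, the functions $|\xi|^{-n}|\widehat\psi(\xi)|^2$ and $\sum_j|\widehat\psi(2^{-j}\xi)|^2$ are bounded.

The following lemma is where we gain from averaging over dilations. Its first estimate controls a family of convolution operators on $L^q$ by the $L^q$ norm of the kernel.

\begin{lemma}\label{gain}
Let $1\le q\le2$. For radial $\lambda\in L^q$ and for $u,u_j\in L^q$, we have
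\begin{gather}
\int_1^2\|\lambda_\tau\ast\psi\ast u\|_{L^q}^q\,d\tau\lesssim\|\lambda\|_{L^q}^q\,\|u\|_{L^q}^q,\label{g1}\\
\Big\|\sum_j\psi_{2^{-j}}\ast u_j\Big\|_{L^q}^q\lesssim\sum_j\|u_j\|_{L^q}^q.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
Let $R\lambda$ be the average of $\lambda$ over all rotations, with $R\lambda=\lambda$ if $n=1$. The operator $R$ is a contraction on every $L^q$. Consider the bilinear map
\[
(\lambda,u)\mapsto(R\lambda)_\tau\ast\psi\ast u,\qquad L^q\times L^q\to L^q(\R^n\times[1,2]).
\]
It is bounded for $q=1$, by Young's inequality. For $q=2$, we note that
\[
\int_1^2|\widehat{R\lambda}(\tau\xi)|^2\,d\tau\le|\xi|^{-n}\int_0^\infty\big|\widehat{R\lambda}(r\xi/|\xi|)\big|^2r^{n-1}\,dr\lesssim|\xi|^{-n}\|\lambda\|_{L^2}^2,
\]
and we conclude by Plancherel's theorem. Bilinear complex interpolation \cite[Theorem 4.4.1]{BL} gives \eqref{g1}. Likewise, \eqref{g2} is clear for $q=1$, follows from the Plancherel and Cauchy--Schwarz inequalities for $q=2$, and holds in between by interpolation.
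\end{proof}

\begin{proposition}\label{up}
Let $\sigma$ be a finite radial measure, $s\in\R$ and $1\le p\le q\le2$. If $G_\sigma\eta\in L^p$ for some real $\eta\in L^1$, $\eta\ne0$, then
\[
\|G_\sigma f\|_{L^p}\lesssim|f|_F,\quad\forall\,f\in L^p.
\]
\end{proposition}

When $p=q$, this follows quickly from Lemmas \ref{test} and \ref{gain}. When $p<q$, we have to recombine all the frequencies of $f$ and all the scales of the kernel with no logarithmic loss. We decompose $f$ along level sets, as in \cite{FJ,HNS}, and apply H\"older's inequality on enlarged supports, as in \cite{Fe}.

\begin{proof}
We use the notation of Section \ref{s2}. The kernels $\kappa^k$ are radial. We may assume that $|f|_F<\infty$.

\step{1}{The size of the kernel.}
Let $A_0=B(0,1)$, and $A_m=\{2^{m-1}\le|x|<2^m\}$ for $m\ge1$. Define $b_m\ge0$ by
\[
b_m^q=2^{-mn}\int_{A_m}\sum_k|\kappa^k|^q .
\]
We claim that
\begin{equation}\label{u1}
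\sum_{m\ge0}2^{mn}b_m^p<\infty .
\end{equation}
Let $m\ge1$ and $x\in A_m$. As $\tau$ runs over $[1/2,2]$, the number $|x|/\tau$ covers $[2^{m-1},2^m]$. Hence
\[
V(x)^q\gtrsim2^{-m}\int_{2^{m-1}}^{2^m}\sum_k|\kappa^k(rx/|x|)|^q\,dr .
\]
Since the kernels are radial, it follows that $b_m\lesssim V(x)+V(-x)$; the second term is only needed when $n=1$. We also have $b_0\lesssim\|V\|_{L^q(B(0,2))}$. Thus \eqref{u1} follows from Lemma \ref{test}.

Since $q\ge p$, \eqref{u1} implies that $K:=(\kappa^k)_k$ belongs to $L^q(\ell^q)$. We write $K=\sum_mK^m$, where $K^m=\one_{A_m}K$.

\step{2}{A bilinear operator and its $L^q$ estimate.}
Fix $N$. Given a sequence $\Lambda=(\lambda^k)_{k\in\Z}$ of radial functions and a sequence $v=(v_j)_{|j|\le N}$, set
\[
T(\Lambda,v)(x,i,\tau)=\sum_{|j|\le N}\lambda^{j-i}_{2^{-j}\tau}\ast\psi_{2^{-j}}\ast\psi_{2^{-j}}\ast v_j(x),\qquad(i,\tau)\in\Z\times[1,2].
\]
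We apply \eqref{g2} for fixed $(i,\tau)$, and then \eqref{g1} after rescaling by $2^j$. This gives
\begin{equation}\label{u2}
\|T(\Lambda,v)\|_{L^q(Y)}^q\lesssim\sum_{i,j}\|\lambda^{j-i}\|_{L^q}^q\|v_j\|_{L^q}^q=\|\Lambda\|_{L^q(\ell^q)}^q\,\|v\|_{L^q(\ell^q)}^q .
\end{equation}

Define $\Phi$ by $\widehat\Phi=\widehat\va/\widehat\psi^{\,2}$, and let $u_j=2^{js}f\ast\Phi_{2^{-j}}$ for $|j|\le N$. These functions belong to $L^p\cap L^\infty$, and thus to $L^q$. In view of \eqref{p5} and \eqref{p6}, it suffices to prove that
\begin{equation}\label{u3}
\|T(K,u)\|_{L^p(Y)}\lesssim|f|_F,\quad\text{uniformly in }N.
\end{equation}

\step{3}{Decomposition of $u$ and the $L^1$ estimate.}
Let $u_j^*(x)$ be the supremum of $|u_j|$ on the dyadic cube of side $2^{-j}$ which contains $x$. Set
\[
U_j=\Big(\sum_{-N\le i\le j}(u_i^*)^q\Big)^{1/q},\qquad\Omega_\ell=\{U_N>2^\ell\},\qquad u_j^\ell=u_j\,\one_{\{2^\ell<U_j\le2^{\ell+1}\}}\quad(\ell\in\Z).
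\]
By \eqref{p1}, we have
\begin{equation}\label{u4}
\sum_\ell2^{\ell p}|\Omega_\ell|\lesssim\|U_N\|_{L^p}^p\lesssim|f|_F^p .
\end{equation}
Moreover, $u=\sum_\ell u^\ell$, and the terms have disjoint supports as functions of $(x,j)$. Since $U_j$ increases with $j$, we have $\sum_j|u_j^\ell|^q\le2^{(\ell+1)q}\one_{\Omega_\ell}$. Hence
\begin{equation}\label{u5}
\|u^\ell\|_{L^q(\ell^q)}^q\lesssim2^{\ell q}|\Omega_\ell|,\qquad\|K^m\|_{L^q(\ell^q)}^q=2^{mn}b_m^q .
\end{equation}

The function $U_j$ is constant on the dyadic cubes of side $2^{-j}$. Therefore $u_j^\ell$ is carried by a union of such cubes, all contained in $\Omega_\ell$. In $T(K^m,u^\ell)$, this function is convolved with a kernel supported in $B(0,2^{m+2-j})$. It follows that $T(K^m,u^\ell)$ vanishes for $x$ outside the union of the concentric dilates $2^{m+4}Q$, where $Q$ runs over the maximal dyadic cubes contained in $\Omega_\ell$. This union has measure at most $2^{(m+4)n}|\Omega_\ell|$. By H\"older's inequality, \eqref{u2} and \eqref{u5},
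\begin{equation}\label{u6}
\|T(K^m,u^\ell)\|_{L^1(Y)}\lesssim(2^{mn}|\Omega_\ell|)^{1-1/q}\,2^{mn/q}b_m\,2^\ell|\Omega_\ell|^{1/q}=2^\ell b_m\,2^{mn}|\Omega_\ell| .
\end{equation}

\step{4}{Interpolation.}
Let $m$ run over a finite set of indices with $b_m>0$, and let $\ell$ run over a finite subset of $\Z$. For $0\le\operatorname{Re}z\le1$, set $\gamma(z)=p(1-z+z/q)-1$ and
\[
H(z)=\sum_{m,\ell}(2^\ell b_m)^{\gamma(z)}\,T(K^m,u^\ell)=T\Big(\sum_mb_m^{\gamma(z)}K^m,\ \sum_\ell2^{\ell\gamma(z)}u^\ell\Big).
\]
Let
\[
S=\Big(\sum_m2^{mn}b_m^p\Big)\Big(\sum_\ell2^{\ell p}|\Omega_\ell|\Big).
\]
By \eqref{u1} and \eqref{u4}, we have $S\lesssim|f|_F^p$.

If $\operatorname{Re}z=0$, then $\operatorname{Re}\gamma(z)=p-1$. The first expression for $H$ and \eqref{u6} give $\|H(z)\|_{L^1(Y)}\lesssim S$.

If $\operatorname{Re}z=1$, then $q\operatorname{Re}\gamma(z)=p-q$. The second expression for $H$, the disjointness of the supports, \eqref{u2} and \eqref{u5} give
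\[
\|H(z)\|_{L^q(Y)}^q\lesssim\Big(\sum_mb_m^{p-q}\,2^{mn}b_m^q\Big)\Big(\sum_\ell2^{\ell(p-q)}\,2^{\ell q}|\Omega_\ell|\Big)=S .
\]

Choose $\vartheta\in[0,1]$ such that $1/p=1-\vartheta+\vartheta/q$. Then $\gamma(\vartheta)=0$, and complex interpolation \cite[Theorem 5.1.2]{BL} yields
\[
\Big\|T\Big(\sum_mK^m,\sum_\ell u^\ell\Big)\Big\|_{L^p(Y)}\lesssim S^{1-\vartheta}S^{\vartheta/q}=S^{1/p}\lesssim|f|_F .
\]
As the two finite sets increase, the function on the left tends to $T(K,u)$ in $L^q(Y)$, by \eqref{u2}. Fatou's lemma gives \eqref{u3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $\sigma=\delta_0-\mu$. Since $\sigma$ is real, radial and nonzero, it satisfies \eqref{T}. Thus Theorem \ref{tA} gives the inequality $\lesssim$ in \eqref{i4}; when $p=q=1$, we use \eqref{i5}. If property 1 holds, then Proposition \ref{up} gives the inequality $\gtrsim$.

Conversely, assume \eqref{i4}, and apply it to $\eta(2^k\cdot)$, where $\eta\in\sr$. After a change of variables, we find
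\[
\Big\|\Big(\int_0^{2^k}|\eta\ast\sigma_t|^q\,\frac{dt}{t^{sq+1}}\Big)^{1/q}\Big\|_{L^p}\lesssim2^{-ks}\|\eta\|_{L^p}+|\eta|_F .
\]
Letting $k\to\infty$, we obtain $G_\sigma\eta\in L^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cC}]
Take $s=0$ and $q=2$, and let $\sigma$ be the kernel of the corollary. Item 1 is Proposition \ref{low} with $J=\Z$. Item 2 follows from item 1 and Proposition \ref{up}.
\end{proof}

\begin{remark}
Steps 2--4 use the test function only through \eqref{u1}. Hence \eqref{u1}, which is an explicit condition on $\sigma=\delta_0-\mu$, is equivalent to the two properties in Theorem \ref{tB}.
\end{remark}

\section{Further results}\label{s5}

\subsection{Proof of Proposition \ref{pD}}

Necessity follows by taking $p=q=1$. The inequality $\lesssim$ in \eqref{i4} is given by Theorem \ref{tA}. It remains to derive the inequality $\gtrsim$ from \eqref{i2}.

Let $\sigma=\delta_0-\mu$. Since $s>0$, the integral in \eqref{i2} is also finite over $(1,\infty)$. Lemma \ref{test}, applied with both exponents equal to $1$, shows that $\sum_k\|\kappa^k\|_{L^1}<\infty$.

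Now let $1\le q\le p<\infty$, and set $v_j=2^{js}\Delta_jf$. By \eqref{p5}, \eqref{p6} and Minkowski's inequality,
\[
\|G_\sigma f\|_{L^p}\lesssim\sum_k\|\kappa^k\|_{L^1}\ \sup_y\|Z_y\|_{L^{p/q}}^{1/q},\qquad\text{where }Z_y=\sum_j\int_1^2|v_j(\cdot-2^{-j}\tau y)|^q\,d\tau .
\]
For $0\le h\in L^{(p/q)'}$, we have
\[
\int Z_y\,h\le4\int\Big(\sum_j|v_j|^q\Big)M_yh\lesssim|f|_F^q\,\|h\|_{L^{(p/q)'}},
\]
because $(p/q)'>1$. Hence $\|G_\sigma f\|_{L^p}\lesssim|f|_F$.\hfill$\square$

\subsection{Proof of Proposition \ref{pE}}

Since the mollifiers are real, we may test them on complex valued functions. Let $\beta$ and $\omega$ be as in Section \ref{s3}. We will use the following fact. Let $a\in C_c^\infty(B(0,2))$ be a function on $\R^{n-1}$, and let $0<\alpha\le1/2$. Then
\begin{equation}\label{e0}
\big\|\mathcal F^{-1}\big[a(\xi'/(\alpha\xi_1))\,\widehat\va(\xi)\big]\big\|_{L^1}\le C\|a\|_{C^{n+1}},\quad\text{with $C$ independent of }\alpha .
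\end{equation}
Indeed, we may insert the factor $\beta(|\xi_1|)$, and a linear change of variables removes $\alpha$ from $\beta(|\xi_1|)\,a(\xi'/(\alpha\xi_1))$.

\medskip\noindent{\it Item 1.}
Let $\Gamma_k$, $k\ge1$, be double cones around distinct lines through the origin, which meet only at the origin. For each $k$, we use coordinates in which the axis of $\Gamma_k$ is $\R e_1$. Set
\[
\omega_k(\xi)=2^{-k}\omega\Big(\frac{\xi'}{\alpha_k\xi_1}\Big),\qquad m_k=\frac{\omega_k}{1+\omega_k},
\]
where $\alpha_k$ will be chosen below, small enough for $\omega_k$ to be supported in $\Gamma_k$. Define $\rho$ by
\[
\widehat\rho=\widehat\zeta+\sum_{k\ge1}\big[\widehat\zeta(2^{-k}\cdot)-\widehat\zeta\,\big]\,m_k .
\]
The bracket equals $\sum_{j=1}^k\widehat\va(2^{-j}\cdot)$, and $m_k$ is homogeneous of degree $0$. By \eqref{e0}, the $k$-th term is the Fourier transform of a function whose $L^1$ norm is $O(k2^{-k})$. All the symbols are real and even. Thus $\rho\in L^1$ is a mollifier. On $\Gamma_k$, we have
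\[
1-\widehat\rho=(1-\widehat\zeta)(1-m_k)+\big(1-\widehat\zeta(2^{-k}\cdot)\big)m_k .
\]

Let $\widehat g\in C_c^\infty$ be supported in $\Gamma_k\setminus\{0\}$, and set $h=\omega_k(D)g$ and $f=g+h$. Then $(1-m_k)(D)f=g$ and $m_k(D)f=h$. Therefore, by \eqref{p2},
\begin{equation}\label{e1}
\|G_{\delta_0-\rho}f\|_{L^1}\le\|G_{\delta_0-\zeta}\,g\|_{L^1}+2^{-ks}\|G_{\delta_0-\zeta}\,h\|_{L^1}\lesssim|g|_F+2^{-ks}|h|_F .
\end{equation}
It now suffices to choose $\alpha_k$ and $g\ne0$ such that
\begin{equation}\label{e2}
\|g\|_{L^1}+\|h\|_{L^1}+|g|_F\le2^{-k}|h|_F .
\end{equation}
Indeed, we then have $|f|_F\ge|h|_F/2$, while the right-hand side of \eqref{i6} is $O(2^{-k}+2^{-ks})\,|h|_F$.

Let $\eta(x)=\eta^1(x_1)\eta'(x')$, where $\eta\ne0$, $\widehat\eta\in C_c^\infty$, and $\widehat{\eta'}=1$ on $B(0,1)$. Given integers $N\gg L\ge1$, take
\[
\alpha_k=2^{-N},\qquad g=\sum_{l=1}^L2^{-(N-l)s}\,e^{i2^{N-l}x_1}\,\eta .
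\]
For large $N$, the spectrum of $g$ lies in $\Gamma_k\setminus\{0\}$. By \eqref{p0}, the $l$-th term is $\Delta_{N-l}\,g$, and so $|g|_F=L^{1/q}\|\eta\|_{L^1}$. Similarly,
\[
\Delta_{N-l}h=2^{-k}\,2^{-(N-l)s}\,e^{i2^{N-l}x_1}\,\eta^{N,l},\qquad\widehat{\eta^{N,l}}(\xi)=\widehat\eta(\xi)\,\omega\Big(\frac{2^N\xi'}{2^{N-l}+\xi_1}\Big).
\]
As $N\to\infty$, the function $\eta^{N,l}$ tends to $\eta^1\otimes\check\omega_{2^l}$ in $\sr$. Hence $\|g\|_{L^1}+\|h\|_{L^1}\to0$, and
\[
\lim_{N\to\infty}|h|_F\ge2^{-k}\,\|\eta^1\|_{L^1}\,\Big\|\max_{1\le l\le L}|\check\omega_{2^l}|\Big\|_{L^1(\R^{n-1})}\ge c\,2^{-k}L .
\]
For the last inequality, note that $\check\omega(0)>0$. Thus, for some $r>0$, we have $|\check\omega_{2^l}|\gtrsim2^{-l(n-1)}$ on the disjoint annuli $\{r2^l\le|x'|<r2^{l+1}\}$. Since $q>1$, we obtain \eqref{e2} by choosing first $L$ and then $N$ large.

\medskip\noindent{\it Item 2.}
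Define $\va^k$ by $\widehat{\va^k}(\xi)=\omega(\xi'/(\alpha_k\xi_1))\,\widehat\va(\xi)$. By \eqref{e0}, $\|\va^k\|_{L^1}\le C$. Moreover, $\|\va^k\|_{L^\infty}\to0$ as $\alpha_k\to0$. Since $p>1$, we may choose $\alpha_k$ such that $\|\va^k\|_{L^p}\le2^{-k}$. Let
\[
\rho=\zeta+\sum_{k\ge1}k\,2^{-ks}\,(\va^k)_{2^k}.
\]
By homogeneity, $(\va^k)_t\ast\va=\va_t\ast\va^k$. Hence $G_{\delta_0-\rho}\va\le G_{\delta_0-\zeta}\va+\sum_kk\,G_\va\va^k$, and this function belongs to $L^p$ by \eqref{p2}.

Assume that \eqref{i4} holds. Apply it to $e^{ix_1}\eta(x/R)$, where $0\ne\widehat\eta\in C_c^\infty$. Rescaling, letting $R\to\infty$ and using Fatou's lemma, we obtain
\[
\int_0^1|1-\widehat\rho(te_1)|^q\,\frac{dt}{t^{sq+1}}<\infty .
\]
This is false: by \eqref{p0}, we have $|1-\widehat\rho(te_1)|=k2^{-ks}$ whenever $|2^kt-1|\le1/4$.

\medskip\noindent{\it Item 3.}
Let
\[
\rho=\zeta+\sum_{k\ge1}k^{-1/2}\,2^{-ks}\,\va_{2^k}.
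\]
The function $\va_{2^kt}\ast\va$ vanishes unless $1/4\le2^kt\le4$, and in that case it is $O((1+|x|)^{-n-1})$. Since $\sum_kk^{-q/2}<\infty$, we have $G_{\delta_0-\rho}\va\in L^p$.

Let $0\ne\widehat\eta\in C_c^\infty(B(0,1/16))$, and consider
\[
f=\sum_{j=0}^L\pm2^{-js}e^{i2^jx_1}\eta,
\]
with independent random signs. Then $\|f\|_{F^s_{p,q}}\lesssim L^{1/q}$. Let $2\le l\le L$ and $|2^lt-1|\le1/8$. If $j<l$, then by \eqref{p0} convolution with $\delta_0-\rho_t$ multiplies the $j$-th term of $f$ by $-(l-j)^{-1/2}2^{-(l-j)s}$. By Khintchine's inequality,
\[
\mathbb E\,|f-f\ast\rho_t|\gtrsim2^{-ls}\,(\log l)^{1/2}\,|\eta| .
\]
Minkowski's inequality now gives $\mathbb E\,\|G^1_{\delta_0-\rho}f\|_{L^p}\gtrsim L^{1/q}(\log L)^{1/2}$. Letting $L\to\infty$, we see that \eqref{i4} fails.\hfill$\square$

\end{document}
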